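\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{conv}[prop]{Convention}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sF}{\mathsf F}
\newcommand{\hs}{h_{\mathrm{sep}}}

\title{Completely Positive Entropy for Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
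We prove that an action of a non-compact amenable locally compact group has completely positive entropy if and only if it is uniformly mixing, with no assumption of zero self entropy, unimodularity or freeness. We also prove that free actions with completely positive entropy have countable Lebesgue spectrum, whether or not the group is amenable. An example shows that amenability cannot be dropped from the first statement.
\end{abstract}

\section{Introduction}

\subsection{Kolmogorov Systems}

A transformation has completely positive entropy (CPE) if no non-trivial partition has entropy zero. By the work of Rohlin and Sinai \cite{RS}, such a transformation is uniformly mixing and has countable Lebesgue spectrum. Thouvenot conjectured that both conclusions hold for amenable groups.

To state the first conclusion, let a group $G$ act on a probability space $(X,\mu)$. For a finite partition $P$, put $P_g(x)=P(gx)$ and $P^F=\bigvee_{g\in F}P_g$. A set $F\subset G$ is {\em $K$-separated} if $gh^{-1}\notin K$ for all distinct $g,h\in F$. Define
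\[
\hs(P)=\sup_{K\textrm{ compact}}\ \inf\left\{\frac{H(P^F)}{|F|}\ :\ F\textrm{ is finite, non-empty and $K$-separated}\right\}.
\]
The action is {\em uniformly mixing} if $\hs(P)=H(P)$ for every $P$.

For countable amenable groups, uniform mixing was proved by Rudolph and Weiss \cite{RW}, and the spectral statement by Dooley and Golodets \cite{DG1}. For these groups uniform mixing also implies CPE; see \cite{W}. For continuous groups, Avni \cite{A2} proved the following, using cross-sections and the spatial entropy $h(G,P)$ of Ornstein and Weiss \cite{OW}.

\begin{thm}[Avni] \label{thm:avni}
Let $G$ be a unimodular amenable group with zero self entropy. A free CPE action of $G$ is uniformly mixing, and $L^2_0(X)=L^2(X)\ominus\mathbb C$ is a sum of infinitely many copies of the regular representation.
\end{thm}

The announcement \cite{A1} states these conclusions for the groups with good entropy theory of \cite{OW}, which are also unimodular. Dooley and Golodets \cite{DG2} proved that CPE is equivalent to uniform mixing for free ergodic actions of a class of nilpotent Lie groups. Beyond amenability, the spectral statement is known for countable groups, by Hayes \cite{H} and Seward \cite{S1}. Austin and Burton \cite{AB} studied the relation between uniform mixing and sofic entropy.

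\subsection{Main Results}

We determine which hypotheses of Theorem \ref{thm:avni} are needed. For an action of any locally compact group, we define a Pinsker algebra $\Pi$. It consists of the sets that can be recovered from Poisson samples of the orbit carrying arbitrarily little entropy (Definition \ref{defn:sample}). We call the action CPE if $\Pi$ is trivial. If $G$ is unimodular and amenable, then $\Pi$ consists exactly of the sets of zero spatial entropy (Proposition \ref{prop:spatial}), so CPE has the same meaning as in Theorem \ref{thm:avni}.

\begin{thm} \label{thm:main}
Let $G$ be a non-compact, locally compact, second countable group, acting on a standard probability space $(X,\mu)$ and preserving $\mu$.
\begin{enumerate}
\item If $G$ is amenable, then $\hs(P)=H(P|\Pi)$ for every finite partition $P$. In particular, the action is CPE if and only if it is uniformly mixing.
\item For every $G$, the representation $L^2(X)\ominus L^2(\Pi)$ embeds in a multiple of the regular representation. If the action is free and CPE, then $L^2_0(X)$ is a sum of countably infinitely many copies of the regular representation.
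\end{enumerate}
\end{thm}

Thus Thouvenot's conjecture holds for every amenable group of this kind. For countable groups, part 2 is a variant of Seward's theorem; its new content concerns non-discrete groups. Freeness is needed in its last sentence, even for faithful actions (Example \ref{exa:free}).

The remaining hypothesis, amenability in part 1, cannot be removed either. Following \cite{S1}, an action of a countable group has {\em completely positive outer Rokhlin entropy} if no non-trivial set lies in invariant sigma-algebras generated by partitions of arbitrarily small Shannon entropy.

\begin{thm} \label{thm:example}
A free product of countably many finite cyclic groups has a free action that is CPE, has completely positive outer Rokhlin entropy, and is not uniformly mixing.
\end{thm}

\subsection{Organization}

Section \ref{sec:samples} defines $\Pi$ and shows that samples of small entropy reveal almost nothing beyond it. Random orders and random samples were used in entropy theory by Kieffer \cite{Ki} and Seward \cite{S2}. Here they take the place of orbit equivalence.

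In Section \ref{sec:mixing} we prove part 1 of Theorem \ref{thm:main}. The idea is that a random union of translates of a well separated set $F$ is, locally, exactly a Poisson process. Amenability turns this local fact into a lower bound for $H(P^F)$.

In Section \ref{sec:spectrum} we prove part 2. Martingale differences along a random order give maps into the regular representation. To get full multiplicity we use finite colorings of a cross-section, and never condition on the cross-section itself, which may carry all of the entropy.

In Section \ref{sec:example} we prove Theorem \ref{thm:example}. Section \ref{sec:remarks} contains further consequences and questions.

\section{Entropy Theory for Samples} \label{sec:samples}

\subsection{Poisson Samples}

\begin{conv}
Groups are as in Theorem \ref{thm:main}, actions are Borel, partitions are finite, and logarithms are natural. An action is free if almost every point has trivial stabilizer.
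\end{conv}

Let $\rho$ be a right Haar measure, and define $\chi:G\to(0,\infty)$ by $\rho(gE)=\chi(g)\rho(E)$. Then $\la=\chi^{-1}\rho$ is a left Haar measure, and $\la(E)=\rho(E^{-1})$. Put $G_L=\{\chi\leq L\}$ and $\Sigma_u=G_{2u}\setminus G_u$. In a unimodular group, each of these sets is either $G$ or empty. By Fubini's theorem,
\begin{equation} \label{eq:levels}
\int_0^\infty\rho(E\cap G_{Lu})\frac{du}{u^2}=L\la(E),\qquad
\int_0^\infty\rho(E\cap\Sigma_u)\frac{du}{u^2}=\la(E).
\end{equation}
If $G$ is amenable, then for every compact $D\ni e$ and every $\eta>0$ there is a compact $\Phi$ with $0<\la(D\Phi)\leq(1+\eta)\la(\Phi)$; see \cite{EG}.

Right translation of the index sets does not change entropies such as $H(P^E|Q^{E'})$. Also, $H(P|P_g)\to0$ as $g\to e$. All our random subsets of $G$ are independent of $x\in X$. Entropies involving them are computed for each realization and then averaged.

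Points of Poisson processes are counted with multiplicity. We use the Mecke formula \cite{LP}: if $\om$ is Poisson with intensity $\nu$, then
\[
\bE\sum_{p\in\om}\Psi(p,\om\setminus p)=\int\bE\,\Psi(p,\om)\,d\nu(p).
\]
To {\em order} a Poisson process on $G$, give its points independent uniform labels $r\in[0,1]$. Declare $(g,r)\prec(g',r')$ if $\chi(g)<\chi(g')$, or if $\chi(g)=\chi(g')$ and $r<r'$. This order is invariant under right translations. We write $\om_{\prec p}$ for the points of $\om$ that precede $p$.

\subsection{The Pinsker Algebra}

\begin{defn} \label{defn:sample}
A {\em sample} $\fs$ is a countable family of triples $(Q_i,t_i,L_i)$, where $Q_i$ is a partition and $t_i,L_i>0$. Take independent Poisson processes $\om_i$ of intensities $t_i\rho$, and put
\[
H(P|\fs)=H\Big(P\,\Big|\,\bigvee_iQ_i^{\om_i\cap G_{L_i}}\Big),\qquad
\mathrm{cost}(\fs)=\sum_it_iL_iH(Q_i).
\]
The sample {\em determines} $P$ if $H(P|\fs)=0$. The {\em Pinsker algebra} $\Pi$ is the family of sets $A$ such that $\{A,X\setminus A\}$ is determined by samples of arbitrarily small cost.
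\end{defn}

Countably many samples can be joined, and their costs add, so $\Pi$ is a sigma-algebra. Right translation by $g$ multiplies the cost by $\chi(g)$, so $\Pi$ is invariant.

\begin{lem} \label{lem:cheap}
For every $P$ and $\ep>0$ there is $\de>0$ such that $H(P|\fs)>H(P|\Pi)-\ep$ whenever $\mathrm{cost}(\fs)<\de$.
\end{lem}

\begin{proof}
Otherwise, take independent samples $\fs_n$ of cost less than $2^{-n}$ with $H(P|\fs_n)\leq H(P|\Pi)-\ep$. Realize their Poisson processes on a space $\Omega$. Let $\cF_m$ be the sigma-algebra on $X\times\Omega$ generated by the processes and the observed values of all $\fs_n$ with $n\geq m$, and let $\cF_\infty=\bigcap\cF_m$. By reverse martingale convergence, $H(P|\cF_\infty)\leq H(P|\Pi)-\ep$.

If $E\in\cF_\infty$, every section $E_x$ is a tail event, and so has probability $0$ or $1$. Hence $E=A\times\Omega$ up to a null set. Since $E\in\cF_m$ for all $m$, we have $A\in\Pi$. Thus $H(P|\cF_\infty)\geq H(P|\Pi)$, a contradiction.
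\end{proof}

In the other direction, suppose that $P$ is $\Pi$-measurable and $\de>0$. By martingale convergence, there are a finite sample of cost less than $\de$ and a compact $\La\ni e$ such that
\begin{equation} \label{eq:window}
H\Big(P\,\Big|\,\bigvee_iQ_i^{\om_i\cap G_{L_i}\cap\La}\Big)<\de .
\end{equation}

\section{Uniform Mixing} \label{sec:mixing}

In this section $G$ is amenable.

\subsection{The Lower Bound}

\begin{lem} \label{lem:cells}
Let $D$ be a compact neighborhood of $e$, and let $\eta>0$. There are a compact set $\La$ and a random countable partition of $G$ into Borel cells, each contained in a right translate of $\La$, such that each set $Dg$ lies in a single cell with probability at least $1-\eta$.
\end{lem}

\begin{proof}
Choose $\Phi$ with $\la(D^{-1}D\Phi)\leq(1+\eta)\la(\Phi)$, and put $\La=D\Phi$. Take a Poisson process on $G\times(0,\infty)$ of intensity $d\rho\,dr$. Assign $g$ to the point $(c,r)$ with least $r$ subject to $g\in\La c$. If the first point in $\La^{-1}Dg$ lies in $\Phi^{-1}g$, then all of $Dg$ is assigned to it. This has probability $\la(\Phi)/\la(D^{-1}D\Phi)$.
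\end{proof}

Fix a non-trivial partition $P$ and $0<\ep<1$. Put $h=H(P|\Pi)$ and $h_0=H(P)$, and take $\de$ from Lemma \ref{lem:cheap}. Choose a compact neighborhood $U\subset\{1/2\leq\chi\leq2\}$ of $e$, and then $s>0$, such that an ordered Poisson process $B$ of intensity $s\rho$ satisfies
\begin{equation} \label{eq:dense}
H(P|P^{B\cap U})<\ep .
\end{equation}
Choose $0<\theta<1/4$ with $2\theta sh_0<\de/2$.

\begin{lem} \label{lem:slab}
For every $W\geq1$ there is a compact $K$ such that every finite $K$-separated set $F\subset\{1\leq\chi\leq W\}$ satisfies
\[
H(P^F|P^{B\cap G_\theta})\geq(h-4\ep)|F| .
\]
\end{lem}

\begin{proof}
Choose $t>0$ with $2Wth_0<\de/2$, and then $\eta>0$ with
\[
\eta h_0\leq\ep,\qquad 4Ws\eta(1+2h_0)\leq\ep t .
\]
By martingale convergence there is a compact $D\supset U$ such that
\begin{equation} \label{eq:localpast}
\int_0^1\Big(H(P|P^{B_{\prec(e,r)}\cap D})-H(P|P^{B_{\prec(e,r)}})\Big)dr<\eta .
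\end{equation}
Take $\La$ and the cells $\kappa$ from Lemma \ref{lem:cells}, independently of $B$, and put $K=\La\La^{-1}$.

Let $F\neq\emptyset$ be as in the statement, and put $q=H(P^F|P^{B\cap G_\theta})/|F|$. Choose a compact $\Phi_0$ such that $\Phi=(D\cup UF)\Phi_0$ satisfies $0<\la(\Phi)\leq(1+\eta)\la(\Phi_0)$.

Fix $u>0$. Let $C$ be an independent Poisson process on $\Phi_0\cap\Sigma_u$ of intensity $(t/|F|)\rho$. Define
\[
A=FC,\qquad \cG=P^{B\cap G_{2\theta u}},\qquad B'=B\cap\Phi\cap(G_{4Wu}\setminus G_{2\theta u}).
\]
Counted with multiplicity, $A$ has expected size $n_u=t\rho(\Phi_0\cap\Sigma_u)$. For $c\in\Sigma_u$ we have $G_\theta c\subset G_{2\theta u}$. Subadditivity over $c\in C$ therefore gives
\begin{equation} \label{eq:upper}
H(P^A|\cG)\leq qn_u .
\end{equation}
On the other hand,
\begin{align*}
H(P^A|\cG)&\geq H(P^{B'}|\cG)-H(P^{B'}|P^A\vee\cG)\\
&\geq H(P^{B'}|\cG)-\sum_\kappa H(P^{B'\cap\kappa}|P^{A\cap\kappa}\vee\cG)=S_1-S_2-S_3,
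\end{align*}
where the sums over cells are averaged over the random partition, and
\begin{gather*}
S_1=\sum_\kappa H(P^{A\cap\kappa}|\cG),\qquad
S_2=\sum_\kappa H(P^{A\cap\kappa}|P^{B'\cap\kappa}\vee\cG),\\
S_3=\sum_\kappa H(P^{B'\cap\kappa}|\cG)-H(P^{B'}|\cG).
\end{gather*}

{\em The term $S_1$.} Since $F$ is $K$-separated, the sets $f^{-1}\kappa$, $f\in F$, are disjoint for each cell $\kappa$. So the processes $fC\cap\kappa$ are independent. As $\chi(f)\geq1$, their union $A\cap\kappa$ is Poisson with intensity at most $t\rho$. Bound $S_1$ from below by the sum over $a\in A$ of the entropy of $P_a$, given $\cG$ and all other points of $A$ in the cell of $a$. Apply the Mecke formula and translate by $a^{-1}$. Since $u<\chi\leq2Wu$ on $A$, the conditioning becomes part of the sample $\{(P,t,2W),(P,s,2\theta)\}$, whose cost is less than $\de$. Hence $S_1\geq(h-\ep)n_u$.

{\em The term $S_2$.} For $a\in A$ we have $B\cap Ua\subset B'$. With probability at least $1-\eta$, the set $Ua$ lies in one cell. By \eqref{eq:dense}, $S_2\leq(\ep+\eta h_0)n_u\leq2\ep n_u$.

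{\em The term $S_3$.} Expand the entropies in $S_3$ by the chain rule, in the order $\prec$. Each $b\in B'$ contributes at most $h_0$. Suppose that $b\in\Phi_0$ and that $Db$ lies in one cell. Then the conditioning in its positive term contains $P^{B_{\prec b}\cap Db}$, and the conditioning in its negative term is contained in $P^{B_{\prec b}}$. By \eqref{eq:localpast} and the Mecke formula,
\[
S_3\leq s\eta(1+h_0)\rho(\Phi_0\cap G_{4Wu})+sh_0\,\rho\big((\Phi\setminus\Phi_0)\cap G_{4Wu}\big).
\]

Combine these estimates with \eqref{eq:upper}, and integrate against $du/u^2$ using \eqref{eq:levels}. We obtain
\[
(h-3\ep-q)\,t\la(\Phi_0)\leq4Ws\eta(1+2h_0)\la(\Phi_0)\leq\ep t\la(\Phi_0).\qedhere
\]
\end{proof}

\begin{prop} \label{prop:lower}
$\hs(P)\geq H(P|\Pi)$.
\end{prop}

\begin{proof}
We may assume that $h>5\ep$. Put $M=2/\theta$ and $J=\lceil1/\ep\rceil$, and apply Lemma \ref{lem:slab} with $W=M^J$. Let $F$ be finite and $K$-separated. Sort its points by the integer part of $\log_M\chi$, and discard the least populated residue class modulo $J$. At least $(1-\ep)|F|$ points remain. They fall into groups $F_1,\ldots,F_k$ with
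\[
\max\chi(F_i)\leq W\min\chi(F_i),\qquad \min\chi(F_i)\geq M\max\chi(F_{i-1}).
\]
Let $B_0=\emptyset$ and $B_i=B\cap G_{2\max\chi(F_i)}$. The chain rule for mutual information gives
\[
H(P^F)\geq\sum_iI(P^F;P^{B_i}|P^{B_{i-1}})\geq\sum_i\Big(H(P^{F_i}|P^{B_{i-1}})-H(P^{F_i}|P^{B_i})\Big).
\]
We have $B_{i-1}\subset G_{\theta\min\chi(F_i)}$. After a right translation, Lemma \ref{lem:slab} bounds the first term from below by $(h-4\ep)|F_i|$. The second term is at most $\ep|F_i|$ by \eqref{eq:dense}. So $H(P^F)\geq(1-\ep)(h-5\ep)|F|$.
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
It remains to show that $\hs(P)\leq H(P|\Pi)$. For any partition $R$ we have $\hs(P)\leq\hs(R)+H(P|R)$. So it is enough to prove that $\hs(P)=0$ when $P$ is $\Pi$-measurable.

Let $K$ be a compact symmetric neighborhood of $e$, and let $\de>0$. Take a sample and a set $\La$ as in \eqref{eq:window}, and choose $\Phi$ with $0<\la(\La\Phi)\leq2\la(\Phi)$. By \eqref{eq:levels}, there is $u$ such that $\rho(\Phi\cap\Sigma_u)>0$ and
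\[
\sum_it_iH(Q_i)\,\rho(\La\Phi\cap G_{2L_iu})\leq4\de\,\rho(\Phi\cap\Sigma_u).
\]
Let $F$ be a maximal $K$-separated subset of $\Phi\cap\Sigma_u$, so that $\rho(\Phi\cap\Sigma_u)\leq\rho(K)|F|$. The partition $\bigvee_iQ_i^{\om_i\cap\La\Phi\cap G_{2L_iu}}$ has mean entropy at most $4\de\rho(K)|F|$. Given this partition, each $P_f$ with $f\in F$ has entropy less than $\de$, by \eqref{eq:window}. Hence $H(P^F)\leq\de(1+4\rho(K))|F|$, and $\de$ was arbitrary.
\end{proof}

\subsection{Comparison with Spatial Entropy}

Suppose that $G$ is also unimodular. A $(P,F,\ep)$-{\em ball} is a set in which any two points $x,y$ satisfy $\la\{g\in F:P(gx)\neq P(gy)\}<\ep\la(F)$. By the definition in \cite[Section 3.1]{A2}, $h(G,P)=0$ means the following. For every $\ep>0$ and every sufficiently invariant compact $F$, fewer than $2^{\ep\la(F)}$ such balls cover $1-\ep$ of $X$. No assumption on self entropy is needed to make this definition.

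\begin{prop} \label{prop:spatial}
If $G$ is unimodular and amenable, then $h(G,P)=0$ if and only if $P$ is $\Pi$-measurable.
\end{prop}

\begin{proof}
Suppose that $P$ is $\Pi$-measurable, and take a sample as in \eqref{eq:window}. We may drop the triples with $L_i<1$. The best guess of $P$ from the sample in $\La$ errs with probability less than $\de$. Translating this rule, we guess $P_g$ for all $g\in F$ from the partition $Q=\bigvee_iQ_i^{\om_i\cap\La F}$. If $\la(\La F)\leq2\la(F)$, the mean entropy of $Q$ is at most $2\de\la(F)$.

Fix a realization for which $H(Q)\leq6\de\la(F)$ and the set of wrong guesses has $\mu$-average measure at most $3\de\la(F)$. By Markov's inequality, every $x$ outside a set of measure $9\sqrt\de$ has two properties. Its atom of $Q$ has measure at least $e^{-\sqrt\de\la(F)}$, and its set of wrong guesses has measure less than $\sqrt\de\la(F)$. These points form at most $e^{\sqrt\de\la(F)}$ balls with parameter $2\sqrt\de$. So $h(G,P)=0$.

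Conversely, suppose that $h(G,P)=0$, and let $K$ be a compact symmetric neighborhood of $e$. Take $F$ and a cover by balls as above, and let $\om$ be Poisson on $F$ with intensity $t\la$, where $t=1/\la(K)$. The points $g\in\om$ with no other point of $\om$ in $Kg$ form a $K$-separated set, of expected size at least $t\la(F)/3$. Knowing the ball that contains $x$, we can guess $P(gx)$ for a uniform $g\in F$ with error probability at most $2\ep$. By Fano's inequality,
\[
H(P^\om)\leq\ep\la(F)+1+t\la(F)\,o(1)\qquad(\ep\to0).
\]
Since $\la(F)$ can be taken arbitrarily large, $\hs(P)=0$. Proposition \ref{prop:lower} now gives $H(P|\Pi)=0$.
\end{proof}

\section{The Spectrum} \label{sec:spectrum}

In this section $G$ need not be amenable. Put $\pi(g)f=f\circ g^{-1}$, and realize the regular representation by right translations on $L^2(G)=L^2(G,\rho)$.

\subsection{Martingale Differences}

Let $W,R$ be partitions and let $t,t',L>0$. Take independent Poisson processes $\om,\om'$ of intensities $t\rho,t'\rho$, and order $\om$. For $p=(g,r)$, define a random sigma-algebra on $X$ and a random projection in $L^2(X)$ by
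\[
\cA_p=W^{\om_{\prec p}}\vee R^{\om'\cap G_{L\chi(g)}},\qquad
d_pf=E(f|\cA_p\vee W_g)-E(f|\cA_p).
\]
Put $T=\int_0^1\bE\,d_{(e,r)}\,dr$. Then $0\leq T\leq1$ and $T1=0$.

\begin{lem} \label{lem:bessel}
For every $f\in L^2(X)$, we have $t\int_G\langle T\pi(g)f,\pi(g)f\rangle\,d\rho(g)\leq\|f\|^2$.
\end{lem}

\begin{proof}
For each realization, the projections $d_p$ with $p\in\om$ are mutually orthogonal. Hence $\sum_{p\in\om}\|d_pf\|^2\leq\|f\|^2$. Apply the Mecke formula, noting that $d_{(g,r)}$ has the same law as $\pi(g)^{-1}d_{(e,r)}\pi(g)$.
\end{proof}

The next argument, including the use of level sets, is modelled on that of Seward \cite{S1}.

\begin{prop} \label{prop:embed}
The representation $L^2(X)\ominus L^2(\Pi)$ embeds in a multiple of $L^2(G)$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the common kernel of all bounded intertwiners from $L^2(X)$ to $L^2(G)$. It is closed under complex conjugation. By polar decomposition and a maximality argument, $\mathcal S^\perp$ embeds in a multiple of $L^2(G)$. So it is enough to show that every real $f\in\mathcal S$ is $\Pi$-measurable.

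Let $W$ be the partition $\{f>\alpha\},\{f\leq\alpha\}$, let $R$ be trivial, and let $t>0$. By Lemma \ref{lem:bessel}, the map sending $\phi$ to $g\mapsto T^{1/2}\pi(g)\phi$ is a bounded intertwiner into $L^2(G;L^2(X))$. It therefore kills $f$, and continuity in $g$ gives $Tf=0$. Thus $E(f|\cA_p\vee W)=E(f|\cA_p)$ almost surely, for almost every $p=(e,r)$. The left side exceeds $\alpha$ exactly on $\{f>\alpha\}$, so $W$ is $\cA_p$-measurable. Hence the sample $(W,t,1)$ determines $W$, and $t$ was arbitrary.
\end{proof}

\subsection{Multiplicity}

The next lemma turns a failure of full multiplicity into an inequality. We use the comparison theory of projections, and basic modular theory, from \cite{T}.

\begin{lem} \label{lem:finite}
Let $\mathcal H$ be a subrepresentation of $L^2(G)\otimes\ell^2$ that is not isomorphic to $L^2(G)\otimes\ell^2$. There are $d<\infty$ and a continuous $a\in L^2(G)$, supported in $\{1/2\leq\chi\leq2\}$ and with $a(e)=2$, such that every bounded intertwiner $U:\mathcal H\to L^2(G)\otimes\ell^2$ satisfies
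\begin{equation} \label{eq:finite}
\sum_w\|U^*(a\otimes e_w)\|^2\leq d\|U\|^2 .
\end{equation}
Here $(e_w)$ is the standard basis of $\ell^2$.
\end{lem}

\begin{proof}
Let $\cM$ be the commutant of the regular representation, and let $p\in\cM\mathbin{\bar\otimes}B(\ell^2)$ be the projection onto $\mathcal H$. A properly infinite projection with central support $1$ is equivalent to $1$. So there is a central projection $z\neq0$ in $\cM$ such that $zp$ is zero or finite. If $zp=0$, every non-zero $a\in zL^2(G)$ satisfies \eqref{eq:finite} with $d=0$.

Otherwise, after shrinking $z$, the algebra $z\cM$ has a faithful normal semifinite trace $\tau$ with $d:=(\tau\otimes\mathrm{Tr})(zp)<\infty$. This algebra acts standardly on $zL^2(G)$. So there is a non-zero $a\in zL^2(G)$ with $\langle ya,a\rangle\leq\tau(y)$ for all positive $y\in z\cM$. The left side of \eqref{eq:finite} is then at most
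\[
(\tau\otimes\mathrm{Tr})(zUU^*)=(\tau\otimes\mathrm{Tr})(zU^*U)\leq d\|U\|^2 .
\]

Multiplication by $\chi^{is}$ implements the modular group of the Plancherel weight. This group fixes $z$, and it is inner on $z\cM$ when $z\cM$ is semifinite. So, in both cases, all the vectors $\chi^{is}a$ satisfy \eqref{eq:finite} with the same $d$. The vectors satisfying \eqref{eq:finite} form a closed, absolutely convex set that is invariant under right translations. At the price of changing $d$, we may therefore multiply $a$ by a narrow smooth bump function of $\log\chi$, convolve it on the right with a narrow bump function, translate it, and rescale it. This gives the remaining properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Assume that the action is free and CPE, but that $L^2_0(X)$ is not isomorphic to $L^2(G)\otimes\ell^2$. By Proposition \ref{prop:embed}, Lemma \ref{lem:finite} applies to $L^2_0(X)$ and provides $a$ and $d$.

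\medskip
{\em Step 1: a cross-section.} By \cite{Ke}, there is a Borel set $S$, meeting every orbit, whose return times to itself avoid a punctured neighborhood of $e$. Choose a compact symmetric neighborhood $V\subset\{1/2\leq\chi\leq2\}$ of $e$ such that $V\times S\to X$ is one-to-one and $\mathrm{Re}\,a\geq1$ on $V^2$. Put $v=\rho(V)$ and $m=\mu(VS)>0$. We call the sets $Vs$, $s\in S$, {\em plaques}.

The set of $g$ for which $gx$ lies in a given plaque of the orbit of $x$ has measure $v$. So, for compact $E$, at most $\rho(VE)/v$ points of $S$ lie in $Ex$. For symmetric compact $E\ni e$, the {\em $E$-graph} joins $s\in S$ to the other points of $S\cap Es$. By \cite{KST}, a Borel graph with degrees less than $k$ has a Borel proper $k$-coloring and a Borel maximal independent set. Finally, if $S'$ is independent in the $VEE^{-1}V$-graph, then integrating $1_{VS'}(gx)$ over $g\in E$ gives
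\begin{equation} \label{eq:sparse}
\mu(VS')\leq v/\rho(E).
\end{equation}

Fix $\ep>0$ with $\|a\|(2\cdot4^{12}v\ep)^{1/2}\leq mv/4$. By \eqref{eq:sparse}, there is a finite coloring $Q$ of $S$ such that the plaques of each color have total measure at most $\ep$. Regard $Q$ as a partition of $X$ that is constant on plaques and has the value $*$ off $VS$.

\medskip
{\em Step 2: finer colorings.} The group $\ker\chi$ is not compact, since an extension of an abelian group by a compact group is unimodular. Let $D=VD_0V$, where $D_0\ni e$ is a finite symmetric subset of $\ker\chi$. Then $n=\rho(D)$ can be made arbitrarily large. We let $n\to\infty$, with implied constants independent of $D$.

We have $\rho(DV)=O(n)$, because $V^2$ is covered by finitely many right translates of $V$. A maximal packing then covers $D$ by $O(n)$ sets $gV^2$ with $g\in D$. Likewise $\rho(V^2D^j)=O(\rho(D^j))$. By induction, $\rho(D^j)=O(n^j)$ for each fixed $j$.

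Let $S'$ be a maximal independent set in the $D^4$-graph, and choose a Borel map $c:S\to S'$ with $c(s)\in D^4s$. Let $Z$ be a proper coloring of the $D^{26}$-graph with $O(n^{27})$ colors. For a Borel map $\beta:S'\to\{1,\ldots,\lceil n^{10}\rceil\}$, put
\[
\theta(g)=\mu\{x: gx\in Vs\textrm{ for some $s\in S$ with }\beta(c(s))\in\beta(S'\cap D^7x)\}.
\]
We claim that $\beta$ can be chosen so that
\begin{equation} \label{eq:hash}
\int_{G\setminus D^{12}}|a|^2\theta\,d\rho=O(1/n).
\end{equation}
Take a compact $C$ with $\int_{G\setminus C}|a|^2d\rho\leq1/n$. Take a finite coloring of $S'$ that separates the points of $S'\cap(D^7\cup D^5C)x$ for every $x$. Let $\beta$ be its composition with a uniformly random map to $\{1,\ldots,\lceil n^{10}\rceil\}$. If $g\in C\setminus D^{12}$ and $gx\in Vs$, then $c(s)\in D^5Cx$. By freeness, $c(s)$ is not one of the $O(n^8)$ points of $S'\cap D^7x$. So $\theta(g)$ has mean $O(n^{-2})$, which proves the claim.

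Define two partitions. Let $R=\beta(s)$ on $Vs$ for $s\in S'$, and let $W=(Q(s),Z(s),\beta(c(s)))$ on $Vs$ for $s\in S$. Both have the value $*$ elsewhere. Write $W_w$ for the atoms of $W$ other than $*$, and $f_w$ for their indicators. By \eqref{eq:sparse}, we have $\mu(VS')\leq v/n$ and $\mu(W_w)\leq v/n$. Hence $H(R)=O(n^{-1}\log n)$ and $H(W)=O(\log n)$.

Form $\cA_p$, $d_p$ and $T$ with
\[
t=(\log n)^{-2},\qquad t'=v^{-1}\log n,\qquad L=2\cdot4^6 .
\]
Then $\cA_{(e,r)}$ is part of a sample of cost $O(1/\log n)$. By Lemma \ref{lem:cheap}, it is asymptotically independent of the fixed partition $Q$. Put $\phi_w=\int_0^1\bE\,E(f_w|\cA_{(e,r)})\,dr$. Since $W$ refines $Q$, for large $n$ we have
\begin{equation} \label{eq:fresh}
\int_X\max_w\phi_w\,d\mu\leq2\ep .
\end{equation}
Also $\sum_w\phi_w\leq1$ and $Tf_w=f_w-\phi_w$. We shall estimate in two ways the integral $\int\bar a\gamma\,d\rho$, where
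\[
\gamma(g)=\sum_w\langle\pi(g)f_w,Tf_w\rangle .
\]

\medskip
{\em Step 3: the integral tends to zero.} Define $(Uf)_w(g)=\mu(W_w)^{-1/2}\langle\pi(g)f,Tf_w\rangle$. The functions $\mu(W_w)^{-1/2}f_w$ are orthonormal, and $T^2\leq T$. By Lemma \ref{lem:bessel}, $U$ is an intertwiner with $\|U\|^2\leq1/t$, and it kills the constants. By \eqref{eq:finite} and the Cauchy--Schwarz inequality,
\[
\Big|\int\bar a\gamma\,d\rho\Big|\leq\sum_w\mu(W_w)\,\|U^*(a\otimes e_w)\|\leq\Big(\frac{vd}{nt}\Big)^{1/2}\longrightarrow0 .
\]

\medskip
{\em Step 4: the part over $D^{12}$ is large.} Write $\gamma=\gamma_1-\gamma_2$, where
\[
\gamma_1(g)=\mu\{x:W(gx)=W(x)\neq*\},\qquad
\gamma_2(g)=\sum_w\int f_w(g^{-1}x)\phi_w(x)\,d\mu(x).
\]
The plaques that meet $D^{12}x$ have distinct $Z$-colors. So, on $D^{12}$, the number $\gamma_1(g)$ is the probability that $x$ and $gx$ lie in the same plaque. This function is supported in $V^2$ and has integral $mv$. For the same reason, $\rho\{g\in D^{12}:g^{-1}x\in W_w\}\leq4^{12}v$, so $\int_{D^{12}}\gamma_2\,d\rho\leq4^{12}v$. Moreover, $0\leq\gamma_2\leq2\ep$ by \eqref{eq:fresh}. Therefore
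\[
\mathrm{Re}\int_{D^{12}}\bar a\gamma\,d\rho\geq mv-\|a\|(2\cdot4^{12}v\ep)^{1/2}\geq\tfrac34mv .
\]

\medskip
{\em Step 5: the rest tends to zero.} Put $a'=a1_{G\setminus D^{12}}$ and
\[
M_w=\sum_{p=(g,r)\in\om}a'(g)\,d_p(f_w\circ g).
\]
The terms of this sum are orthogonal. By the Mecke formula,
\[
\int\bar a'\gamma\,d\rho=\frac1t\,\bE\sum_w\langle f_w,M_w\rangle,\qquad
\bE\sum_w\|M_w\|^2\leq t\|a\|^2 .
\]
Let $E_w$ be the set of $x$ such that, for some $h\in\om'\cap D^6$, the value $R(hx)$ is the third coordinate of $w$. If $a(g)\neq0$, then $D^6\subset G_{L\chi(g)}$, so $E_w\in\cA_{(g,r)}$. Multiplication by $1_{E_w}$ thus commutes with every $d_p$ that occurs in $M_w$. Hence
\[
\bE\sum_w\|1_{E_w}M_w\|^2\leq t\int|a'(g)|^2\,\bE\sum_w\mu(E_w\cap g^{-1}W_w)\,d\rho(g)\leq t\int|a'|^2\theta\,d\rho .
\]
If $x\in Vs$, the plaque $Vc(s)$ lies in $D^6x$. The process $\om'$ misses this plaque with probability $e^{-t'v}=1/n$, so $\bE\sum_w\mu(W_w\setminus E_w)\leq1/n$. Split $f_w$ along $E_w$, and use Cauchy--Schwarz and \eqref{eq:hash}:
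\[
\Big|\int\bar a'\gamma\,d\rho\Big|\leq t^{-1/2}\Big[\Big(\int|a'|^2\theta\,d\rho\Big)^{1/2}+\frac{\|a\|}{\sqrt n}\Big]=O\Big(\frac{\log n}{\sqrt n}\Big).
\]
For large $n$, Steps 4 and 5 contradict Step 3.
\end{proof}

\section{A Non-Amenable Example} \label{sec:example}

\subsection{The Action}

Let $C_n$ be cyclic of order $k_n=2^{12}n$, and let $\Gamma=C_1*C_2*\cdots$. We call the cosets $C_ng$ {\em lines}. Choose a subspace $\mathcal D_n\subset\mathbb F_2^{C_n}$ of dimension $n$ whose non-zero elements have weight at least $k_n/4$. The span of $n$ random vectors has these properties with positive probability, since $2^ne^{-k_n/8}<1$. Identify elements of $\mathcal D_n$ with subsets of $C_n$. Let $\nu_n$ be the average, over all rotations of $C_n$, of the uniform measure on
\[
\Big\{x\in\{\pm1\}^{C_n}:\prod_{h\in w}x_h=1\textrm{ for all }w\in\mathcal D_n\Big\}.
\]
Under $\nu_n$ the coordinates are uniform and pairwise independent.

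The lines are arranged in a tree, so there is a Markov measure $\mu$ on $X=\{\pm1\}^\Gamma$ whose marginal on each line $C_ng$ is $\nu_n$. To construct it, choose $x_e$ uniformly, and fill in the lines one after another, each conditionally on its one known point. The measure $\mu$ is invariant under $(gx)_h=x_{hg}$. Codes on free products of cyclic groups were also used as examples in \cite{ABS}.

Let $P(x)=x_e$. For any finite $K$, the set $C_n$ is $K$-separated when $n$ is large. Since $H(P^{C_n})\leq(k_n-n)\log2+\log k_n$, we get
\[
\hs(P)\leq(1-2^{-12})H(P).
\]
So the action is not uniformly mixing.

The action is free. Indeed, let $g\neq e$, and choose $h_n\in C_n\setminus\{e\}$ for each $n$ that does not occur in the reduced word of $g$. The variables $x_{h_n}$ are independent and uniform, and they are independent of the family $(x_{h_ng})_n$. Hence $gx\neq x$ almost surely.

\subsection{Bowen's Functional}

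Fix $N$, and put $\Gamma_N=C_1*\cdots*C_N$. Let $(\xi_g)$ be a finite-valued i.i.d.\ field independent of $x$. Write $\xi=\xi_e$ and $M=P\vee\xi$. A {\em box} is $\{e\}$ or a product $C_{n_1}\cdots C_{n_j}$ with all $n_i\leq N$. A partition is {\em local} if it is coarser than $M^\La$ for some box $\La$. We write $R\leq R'$ if $R'$ refines $R$. Define
\[
\sF(R)=H(R)-\sum_{n\leq N}\Big(H(R)-\frac{H(R^{C_n})}{k_n}\Big).
\]
This is the functional behind Bowen's $f$-invariant. The following properties are his in the case of free groups \cite{B1,B2}.

\begin{lem} \label{lem:F}
\begin{enumerate}
\item $\sF(R\vee R')\leq\sF(R)+H(R'|R)$.
\item If $R\leq R'\leq R^{C_n}$ for some $n\leq N$, then $\sF(R')\leq\sF(R)$.
\item For every box $\La$, we have $\sF(P^\La)=\sF(P)$ and $\sF(M^\La)=\sF(P)+H(\xi)$.
\item For local $R$, we have $\sF(R\vee M)\geq\sF(P)+H(\xi)$ and $\sF(R\vee P)\geq\sF(P)$.
\end{enumerate}
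\end{lem}

\begin{proof}
By subadditivity, no summand in the definition of $\sF$ decreases when $R$ is refined. This proves 1. In the situation of 2, we have $(R')^{C_n}=R^{C_n}$, so the $n$-th summand increases by exactly $H(R'|R)$. This proves 2.

For 3, we show that equality holds in 2 for $R=M^\La$ and $R'=M^{\La C_n}$. The box $\La C_n$ is obtained from $\La$ by attaching lines one at a time, each at a single point. Attaching a line $\ell$ adds $H(M^\ell)-H(M)$ to the entropy. The new points are reduced words that end in a letter of $C_n$. For $m\neq n$, their right translates by the elements of $C_m$ are therefore distinct and lie outside $\La C_m$. So $\La C_nC_m$ is obtained from $\La C_m$ by attaching $k_m$ copies of the same lines, and the $m$-th summand does not change. Thus $\sF(M^\La)=\sF(M)=\sF(P)+H(\xi)$. Taking $\xi$ trivial gives the claim for $P$.

For 4, choose a box $\La$ with $R\leq M^\La$. We can pass from $R\vee M$ to $R\vee M^\La=M^\La$ by steps as in 2, one for each factor of $\La$. This gives the first inequality. The second follows from the first and from 1.
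\end{proof}

\subsection{An Entropy Barrier}

The next lemma says that a small amount of information about the sites is hardly ever redundant on the lines. It is an analogue of the barrier met by iterative decoders of sparse codes; compare \cite{MMU}.

\begin{lem} \label{lem:barrier}
If $R$ is local and $u=I(P;R)\leq2^{-41}$, then
\[
\sum_{n\leq N}\Big(u-\frac{I(P^{C_n};R^{C_n})}{k_n}\Big)^+\leq\frac u2 .
\]
\end{lem}

\begin{proof}
We use twice the variational inequality $D(\sigma\|\sigma_0)\geq\int\psi\,d\sigma-\log\int e^\psi d\sigma_0$ for relative entropy. Let $b_g=E(P_g|R_g)$. Then $u=E\log(1+b_eP)\geq\frac12Eb_e^2$. Let $Y$ be the indicator of $|b_e|>1/4$. Its mean $\kappa$ satisfies $\kappa\leq32u\leq2^{-36}$. Call $C_n$ {\em crowded} if $Y_h=1$ for more than $k_n/8$ of its points $h$, and let $p_n$ be the probability of this event.

We first show that $\sum p_n\leq32\kappa$. We may assume that $\kappa>0$. The inequality $\sF(Y\vee P)\geq\sF(P)$ says that
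\[
\sum_{n\leq N}\frac{D_n}{k_n}\leq H(Y|P)\leq\kappa\log\frac1\kappa+\kappa,\qquad
D_n=k_nH(Y|P)-H(Y^{C_n}|P^{C_n}).
\]
Here $D_n$ is the relative entropy of the law of $(P^{C_n},Y^{C_n})$ with respect to a reference law. In the reference law, $P^{C_n}$ has law $\nu_n$, and each $Y_h$ is drawn independently from its conditional law given $P_h$. Each $Y_h$ then equals $1$ with conditional probability at most $2\kappa$. So crowding has reference probability at most $2^{k_n}(2\kappa)^{k_n/8}$. Let $\psi$ be $\frac{k_n}{16}\log\frac1\kappa$ times the indicator of crowding. The variational inequality gives
\[
D_n\geq\frac{k_np_n}{16}\log\frac1\kappa-(2^9\kappa^{1/2})^{k_n/8}\geq\frac{k_np_n}{16}\log\frac1\kappa-\kappa^{4n}.
\]
Summing over $n$, we get $\frac1{16}\log\frac1\kappa\sum p_n\leq\kappa\log\frac1\kappa+2\kappa$. This proves the claim.

Next, apply the variational inequality to the conditional law of $P^{C_n}$ given $R^{C_n}$, with $\sigma_0=\nu_n$ and $\psi=\sum_h\log(1+b_hx_h)$. It gives
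\[
k_nu-I(P^{C_n};R^{C_n})\leq E\log Z_n,\qquad Z_n=\int\prod_{h\in C_n}(1+b_hx_h)\,d\nu_n(x).
\]
The number $Z_n$ is the average over rotations of $\sum_{w\in\mathcal D_n}\prod_{h\in w}b_h$. In particular, $Z_n\leq2^n$. If $C_n$ is not crowded, every rotation of every non-zero $w$ contains at least $k_n/8$ points with $|b_h|\leq1/4$. Its term is then at most $4^{2-k_n/8}\sum_hb_h^2$ in absolute value. Therefore
\[
\frac{E\log Z_n}{k_n}\leq2^{-12}p_n+2^{n+5-1024n}u .
\]
Since $\sum p_n\leq2^{10}u$, these non-negative bounds add up to at most $u/2$.
\end{proof}

\begin{prop} \label{prop:barrier}
For every box $\La$ there is a constant $c_\La$, independent of $N$ and $\xi$, with the following property. Let $Q$ be local, with $H(Q|\xi)\leq\de$ and $0<\de\leq2^{-43}$. Let $\cG=(Q\vee\xi)^{\Gamma_N}$. Then $I(P^\La;\cG)\leq c_\La\de$.
\end{prop}

\begin{proof}
By adding independent labels to $\xi$, we may assume that every subset of an atom of $\xi$ defines a two-set partition of entropy at most $\de$.

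Start with $R_0=Q\vee\xi$. Repeatedly refine the current partition $R$ to $R^{C_n}$, letting $n$ run cyclically through $1,\ldots,N$. Perform each refinement by adjoining the atoms of $R^{C_n}$ one at a time. This gives local partitions $R_0\leq R_1\leq\cdots$ that increase to $\cG$, with $H(R_{i+1}|R_i)\leq\de$. By Lemma \ref{lem:F}, we have $\sF(R_i)\leq\sF(R_0)\leq H(\xi)+\de$. By the same lemma, $\sF(R_i)+\sF(P^\La)-\sF(R_i\vee P^\La)\leq\de$. Written out, this is
\begin{equation} \label{eq:J}
I(P^\La;R_i)-\sum_{n\leq N}\Big(I(P^\La;R_i)-\frac{I(P^{\La C_n};R_i^{C_n})}{k_n}\Big)\leq\de .
\end{equation}

We have $I(P;R_0)\leq\de$. If $I(P;R_i)\leq2\de$, then $I(P;R_{i+1})\leq3\de$, so Lemma \ref{lem:barrier} applies to $R_{i+1}$. Together with \eqref{eq:J} for $\La=\{e\}$, it gives $I(P;R_{i+1})\leq2\de$. So this bound holds for all $i$.

Put $u(\La)=I(P^\La;\cG)$ and $\Delta_m(\La)=u(\La)-u(\La C_m)/k_m$. Letting $i\to\infty$, we obtain
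\[
u(\{e\})\leq2\de,\qquad\sum_{m\leq N}\Delta_m(\{e\})^+\leq\de,\qquad
\frac{u(\La C_n)}{k_n}\leq\de+\sum_{m\leq N,\ m\neq n}\Delta_m(\La).
\]
Suppose that $\La$ has $j$ factors. If $C_m$ is one of them, we use $\Delta_m(\La)\leq u(\La)$. If it is not, then the Markov property and subadditivity give
\begin{align*}
H(P^{\La C_m})&=H(P^{C_m})+k_mH(P^\La|P),\\
H(P^{\La C_m}|\cG)&\leq H(P^{C_m}|\cG)+k_mH(P^\La|P\vee\cG),
\end{align*}
so that $\Delta_m(\La)\leq\Delta_m(\{e\})$. Thus $u(\La C_n)\leq k_n(2\de+ju(\La))$. The proposition follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
It remains to prove the two positivity statements. Suppose that $A\in\Pi$ is non-trivial. Choose a product $\La=C_{n_1}\cdots C_{n_j}$ with $c=I(P^\La;1_A)>0$. Let $\rho$ be the counting measure, and take a sample of cost less than $\de$ that determines $A$. We may drop its triples with $L_i<1$.

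Keep a large finite number of triples. Let $\xi_g$ record which of their processes $\om_i$ contain $g$. Let $Q$ record the values $Q_i(x)$ for those $i$ with $e\in\om_i$. Then $H(Q|\xi)<\de$, and $I(P^\La;(Q\vee\xi)^E)>c/2$ for some finite $E\subset\Gamma$. Both strict inequalities persist when each $Q_i$ is replaced by a close partition that depends on finitely many coordinates. Take $N$ so large that $Q$ is local and $E\cup\La\subset\Gamma_N$. Proposition \ref{prop:barrier} gives $c/2\leq c_\La\de$, which is false for small $\de$. So the action is CPE.

Now suppose that a non-trivial $A$ lies in the invariant sigma-algebra generated by a countable partition of entropy less than $\de$. The same argument applies, with $\xi$ trivial and with $Q$ a sufficiently fine finite coarsening of that partition. So the outer Rokhlin entropy is completely positive.
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}

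\begin{rem}
Uniform mixing passes to closed subgroups. By Theorem \ref{thm:main}, the restriction of a CPE action of an amenable group to any closed non-compact subgroup is again CPE. If the action is free, the restriction has countable Lebesgue spectrum.
\end{rem}

\begin{exa} \label{exa:free}
Let $K=(\bZ/2)^\bZ$, and let $G=K\rtimes\bZ$ act on $X=K$ by translations and shifts. This group is unimodular and amenable, but does not have zero self entropy. A partition that depends on finitely many coordinates is independent along sufficiently separated sets. So the action is uniformly mixing, and hence CPE. It is also faithful. However, $L^2_0(X)$ has no non-zero $K$-invariant vector, so it does not contain the regular representation. The product of $X$ with a Bernoulli shift of $\bZ$ is free, and Theorem \ref{thm:main} applies to it in full.
\end{exa}

In Theorem \ref{thm:example} the sets $C_n$ grow in size. This cannot be avoided.

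\begin{prop}
For every $G$, a CPE action is mixing of all orders.
\end{prop}

\begin{proof}
Let $f_0,\ldots,f_k$ be measurable with respect to a partition $P$, and suppose that $g_i^n(g_j^n)^{-1}\to\infty$ for $i\neq j$. After passing to a subsequence, reindexing and translating, we may assume that $g_0^n=e$ and that all $g_i^n$ lie in $G_1$. We may also assume that $\phi_n=\prod_{i\geq1}f_i\circ g_i^n$ converges weakly to some $\phi$.

Fix $t,\eta>0$. Choose a compact neighborhood $U\subset G_2$ of $e$ such that moving each $g_i^n$ within $Ug_i^n$ changes $\phi_n$ by at most $\eta$ in $L^2$. Along a subsequence, the sets $Ug_i^n$ with $i\geq1$ are all disjoint. Almost surely, a Poisson process $\om$ of intensity $t\rho$ meets all $k$ of them for infinitely many $n$. So $\phi$ is within $\eta$ of $L^2(P^{\om\cap G_2})$. Since $\eta$ and $t$ were arbitrary, $\phi$ is $\Pi$-measurable, and hence constant. The result follows by induction on $k$.
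\end{proof}

We leave two questions open. Does every non-amenable group have a CPE action that is not uniformly mixing? Is there such an action with completely positive {\em sofic} entropy? The argument of Section \ref{sec:example} gives no lower bound for sofic entropy.

\end{document}
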